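# Exact eigenmodes and multimode capacity of gradient echo memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The response kernels of gradient echo memory (GEM) are known exactly, but its optimal pulses and their efficiencies have been found numerically. Without decoherence, we diagonalize GEM storage and the backward echo exactly, for any coupling strength, linear gradient and time window. The modes are Coulomb spheroidal functions ψₙ, and the nth mode is stored with efficiency 1 − [ψₙ(1)/ψₙ(0)]². For both the forward and the backward echo, we bound the efficiency of every mode from above and below at all parameter values. For a large time-bandwidth product we find the backward mode capacity up to rounding, and a two-term law for the smaller forward capacity. With decoherence, we derive the constant in the linear growth of capacity with optical thickness.

## I. Introduction

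Quantum repeaters and photonic processors need memories that accept many temporal modes and return each of them efficiently [1]. Gradient echo memory is a leading candidate. It has reached high efficiency in crystals and vapors [2,3] and continues to be used for multiplexed storage [4]. A field gradient makes the atomic transition frequency vary linearly along the medium. The signal is absorbed, the gradient is reversed, and the rephasing atoms emit an echo.

For a weak signal, the field $a$ and the collective coherence $S$ obey

$$
\partial_z a=g^*NS,\qquad \partial_tS=-(\gamma-i\beta z)S-ga,\qquad |z|\le L/2. \tag{1}
$$

Here $g$ is the coupling constant, $N$ the atomic density, $\gamma$ the decoherence rate and $\beta$ the gradient.

Several analytical treatments exist. When the memory bandwidth greatly exceeds that of the signal, the efficiency is $(1-e^{-2\pi\mu})^2$ with $\mu=|g|^2N/\beta$ [5,6]. An input-output model was given in Ref. [7]. Zhang [8] solved Eq. (1) without approximation, obtaining a Kummer kernel for storage and a Humbert $\Phi_2$ kernel for the echo.

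These kernels give the echo of any chosen pulse. They leave open which pulse is best, how efficient it is, and how many pulses fit in the memory. Those questions concern singular values. Nunn *et al.* computed them numerically, both for the gradient-free Raman memory, whose mode-by-mode beam-splitter structure they identified [9], and for GEM [10]. To our knowledge, no analytical mode decomposition of GEM has been given.

In this paper we obtain that decomposition. We use the idea of Slepian and Pollak [11] of finding a differential operator that commutes with an integral operator. Our operator is the Coulomb spheroidal one [12]. Its equation is known to admit integral relations with confluent hypergeometric kernels [13], and we claim no novelty for that type of identity. Related Kummer kernels also occur in random-matrix theory [14]. The new results are the identification of the GEM modes, the formula for their efficiencies, and the resulting bounds and capacity laws.

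Section II gives the modes of storage and retrieval. Section III treats the multimode capacity, and Sec. IV concludes. All derivations are in the appendices.

## II. The exact eigenmodes of gradient echo

Storage takes place during $t\in[-T,0]$, and retrieval, with $\beta\to-\beta$, during $t\in[0,T]$. We may take $\beta>0$, since complex conjugation reverses its sign. Define

$$
c=\beta LT,\qquad A=|g|^2NLT=\mu c,\qquad q=e^{-2\pi\mu},\qquad \theta=1-q. \tag{2}
$$

Thus $c$ is the time-bandwidth product and $A>0$ is the total coupling.

Let $x=z/L+1/2$, and let $\tau\in[0,1]$ be the elapsed fraction of the current window. With $u=\sqrt T\,a$ and $v=-(g^*/|g|)\sqrt{NL}\,S$, the storage equations become

$$
\partial_xu=-\sqrt A\,v,\qquad \partial_\tau v=[ic(x-\tfrac12)-\gamma T]v+\sqrt A\,u. \tag{3}
$$

We write the input as $u(0,\tau)=f(1-\tau)$, so the argument of $f$ is the time remaining before the reversal. Operators act on $L^2(0,1)$, and $(Jf)(y)=f(1-y)$. We abbreviate $p(x)=x(1-x)$ and $M={}_1F_1$. We set $\gamma=0$ unless stated otherwise.

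### A. Storage

The solution of Ref. [8] gives the stored coherence and the transmitted field as $v(x,1)=e^{icx/2}(Kf)(x)$ and $u(1,\tau)=(Rf)(\tau)$. The operator $K$ has the kernel

$$
k(x,y)=\sqrt A\,e^{-ic(x+y)/2}M(1+i\mu,1,icxy), \tag{4}
$$

and

$$
(Rf)(\tau)=f(1-\tau)-A\int_0^\tau m(\xi)f(1-\tau+\xi)\,d\xi,\qquad m(\xi)=e^{-ic\xi/2}M(1+i\mu,2,ic\xi). \tag{5}
$$

Consider the Sturm–Liouville problem

$$
\mathcal L\psi_n=\chi_n\psi_n,\qquad \mathcal L=-\frac d{dx}\,p\,\frac d{dx}-\frac{c^2}{4}\,p+Ax, \tag{6}
$$

with $\psi_n$ bounded on $[0,1]$ and $\chi_0<\chi_1<\cdots$. In the variable $1-2x$ this is the angular Coulomb spheroidal equation of order zero, familiar from the two-center problem [12]. The $\psi_n$ form a real orthonormal basis, and we choose $\psi_n(0)>0$.

**Result 1.** *For all $c,A>0$, the functions $\psi_n$ diagonalize both storage and transmission:*

$$
K\psi_n=\sigma_n\psi_n,\quad R\psi_n=r_n\psi_n,\quad
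\sigma_n=\frac{\sqrt A}{\psi_n(0)}\int_0^1e^{-icy/2}\psi_n(y)\,dy,\quad r_n=\frac{\psi_n(1)}{\psi_n(0)}. \tag{7}
$$

*The storage efficiencies $\lambda_n=|\sigma_n|^2$ are*

$$
\boxed{\;\lambda_n=1-\left[\frac{\psi_n(1)}{\psi_n(0)}\right]^2,\qquad \lambda_0>\lambda_1>\cdots>0.\;} \tag{8}
$$

The proof is in Appendix B. A normalized input $f=\sum f_n\psi_n$ is stored with efficiency $\sum\lambda_n|f_n|^2$. The optimal pulse is therefore unique up to a constant factor. It is the nodeless function $\psi_0(-t/T)$, which needs no chirp at any coupling strength.

The term $Ax$ in Eq. (6) pushes the coherence toward the entrance of the medium. Equation (8) says that the resulting imbalance between the two faces measures exactly how much light is stored.

Two classical families appear as limits. For $A\to0$ the modes become the prolate spheroidal functions [11]. For $c\to0$ the kernel becomes the Raman kernel $\sqrt A\,J_0(2\sqrt{Axy})$ of Ref. [9], and the modes become Slepian's generalized prolate functions [15].

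### B. Retrieval

We consider forward retrieval and ideally phase-matched backward retrieval. Let $\Lambda=K^\dagger K$, and let $W$ be multiplication by $e^{-\gamma Ty}$. Appendix A shows that, for any $\gamma$, the two echoes are $E_bf$ and $E_ff$, where

$$
E_b=-W\Lambda W,\qquad E_f=-e^{ic/2}\,WKJKW. \tag{9}
$$

The second formula factorizes the $\Phi_2$ kernel of Ref. [8].

Let $\eta_0^{b,f}\ge\eta_1^{b,f}\ge\cdots$ be the squared singular values of $E_{b,f}$. Then $\eta_0$ is the best efficiency over all pulses. More generally, $\eta_n$ is the best efficiency that can be guaranteed on an $(n+1)$-dimensional space of pulses.

For $\gamma=0$ the backward echo is diagonal. The mode $\psi_n$ returns time-reversed, with unit fidelity and with efficiency

$$
\eta_n^b=\lambda_n^2. \tag{10}
$$

The forward echo mixes these modes, because $J\psi_n\ne\pm\psi_n$. Its efficiencies can still be controlled through Slepian's sinc operator

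$$
B(y,y')=\frac{\sin[c(y-y')/2]}{\pi(y-y')},
$$

whose eigenvalues $1>\ell_0>\ell_1>\cdots>0$ depend only on $c$. Slepian's bandwidth parameter is $c/4$.

**Result 2.** *For all $c,\mu>0$ and all $n$, in both retrieval directions,*

$$
(\theta\ell_n)^2\le\eta_n^{b,f}\le\left(\frac{\theta\ell_n}{q+\theta\ell_n}\right)^2. \tag{11}
$$

*For the best pulses,*

$$
\theta^2\ell_0^2\le\eta_0^f<\eta_0^b<\theta^2. \tag{12}
$$

The proof is in Appendix C. The broadband value $\theta^2$ of Refs. [5,6] is thus a strict ceiling, which no pulse shape or band-edge effect can exceed.

The bounds also fix how fast the ceiling is approached. Equation (11) implies

$$
q(1-\ell_n)\le1-\sqrt{\eta_n^{b,f}}/\theta\le1-\ell_n .
$$

Fuchs [16] proved that $1-\ell_n\sim2^{n+1}\sqrt\pi\,c^{n+1/2}e^{-c/2}/n!$ for fixed $n$ and $c\to\infty$. At fixed $\mu$ and $n$, the efficiency deficit is therefore of exact order $c^{n+1/2}e^{-c/2}$.

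These inequalities give guarantees in place of the order-of-magnitude optimization conditions of Ref. [8]. For example, the tabulated value $\ell_0\approx0.9959$ at $c=16$ [11] shows that $\beta LT=16$ and $\mu=1$ allow a forward efficiency above 98.7%.

The forward singular modes can also be chosen so that each echo is proportional to the complex conjugate of the time-reversed input (Appendix C). Their intensity profiles are then preserved exactly. The waveform deformation seen for Gaussian pulses at large $\mu$ [8] does not occur for these modes.

## III. Multimode capacity

For a threshold $0<\eta<\theta^2$, let $\mathcal N_{b,f}(\eta)$ be the number of modes with $\eta_n^{b,f}>\eta$. Throughout this section $c\to\infty$ with $\mu$ and $\eta$ fixed.

### A. Backward echo

Define $s_n=\chi_n/c-\mu$ and $F(s)=(1+e^{2\pi s})^{-1}$. Let

$$
\Omega(s)=\frac c2+(2s+\mu)\ln c-\delta(s)-\delta(s+\mu), \tag{13}
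$$

where $\delta(s)=\arg\Gamma(\frac12+is)$ is the continuous branch with $\delta(0)=0$.

**Result 3.** *Uniformly for $s_n$ in any bounded interval,*

$$
\Omega(s_n)=(n+\tfrac12)\pi+O(c^{-1/2}),\qquad \lambda_n=\theta F(s_n)+O(c^{-1/2}). \tag{14}
$$

*Consequently, with $s_b=\frac1{2\pi}\ln(\theta/\sqrt\eta-1)$,*

$$
\left|\mathcal N_b(\eta)-\Omega(s_b)/\pi\right|\le\tfrac12+O(c^{-1/2}\ln c). \tag{15}
$$

The proof is in Appendix D. The efficiencies follow a Fermi–Dirac law, and the capacity is determined up to rounding. Its leading terms are

$$
\mathcal N_b=\frac c{2\pi}+\frac{\ln c}{\pi^2}\left[\pi\mu+\ln\!\left(\frac\theta{\sqrt\eta}-1\right)\right]+O(1). \tag{16}
$$

In the weak-coupling limit these formulas reduce to those of Slepian [17] and of Landau and Widom [18] for the sinc kernel. The extra $(\mu/\pi)\ln c$ modes are an effect of optical thickness.

### B. Forward echo

**Result 4.** *Let $s_f$ solve $F(s_f)F(s_f-\mu)=\eta/\theta^2$. Then $\mathcal N_f=c/2\pi+(2s_f/\pi)\ln c+o(\ln c)$. Explicitly,*

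$$
\mathcal N_f=\frac c{2\pi}+\frac{\ln c}{\pi^2}\,\ln\frac{\theta\sqrt{1+4q/\eta}-1-q}{2q}+o(\ln c). \tag{17}
$$

The proof is in Appendix E. Comparing with Eq. (16),

$$
\mathcal N_b-\mathcal N_f=\frac2\pi\left(s_b+\frac\mu2-s_f\right)\ln c+o(\ln c). \tag{18}
$$

The coefficient is positive for every $\mu>0$. Indeed, $\ln F$ is strictly concave, so $F(s_b)^2=F(s_f)F(s_f-\mu)<F(s_f-\mu/2)^2$.

The two directions have the same broadband efficiency, but forward retrieval serves logarithmically fewer modes. The extra modes are concentrated toward the entrance face, whereas forward readout favors the exit face. As $\mu$ grows, the coefficient of $\ln c$ in Eq. (16) grows linearly, while that in Eq. (17) stays bounded.

### C. Finite decoherence

Since $e^{-\gamma T}\le W\le1$, Eq. (9) shows that decoherence multiplies each $\eta_n^{b,f}$ by a factor between $e^{-4\gamma T}$ and $1$. For large $c$ its effect can be stated precisely.

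**Result 5.** *For fixed $\gamma T>0$, the efficiencies in either direction are asymptotically distributed as $\theta^2e^{-4\gamma Ty}$ with $y\in[0,1]$, at a density of $c/2\pi$ modes per unit $y$. Hence*

$$
\mathcal N_{b,f}=\frac c{2\pi}\min\left\{1,\frac{\ln(\theta^2/\eta)}{4\gamma T}\right\}+o(c). \tag{19}
$$

The proof is in Appendix F. In terms of the optical thickness $\zeta=2|g|^2NL/\gamma$, a window with $4\gamma T>\ln(\theta^2/\eta)$ gives

$$
\mathcal N_{b,f}\sim\frac{\zeta}{16\pi\mu}\ln\frac{\theta^2}{\eta}. \tag{20}
$$

This establishes the linear scaling found numerically in Ref. [10], supplies its constant, and extends it to forward retrieval.

Reference [10] counts the modes whose *mean* efficiency exceeds 70%, in terms of $d=\zeta/2$. It reports about $d/25$ modes at $\mu=5/9$ for transverse broadening, and nearly the same capacity for GEM. With that criterion, Result 5 gives $d\,\xi/(8\pi\mu)$ modes, where $\theta^2(1-e^{-\xi})/\xi=0.7$. At $\mu=5/9$ this is about $d/22$, close to their fit at finite $d$.

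## IV. Discussion and conclusion

Lossless GEM storage is a set of independent beam splitters, whose modes and transmission amplitudes all follow from one ordinary differential equation. This gives the optimal pulses and their exact efficiencies at any coupling strength. It also yields two-sided bounds for the forward echo and explicit capacity laws for both directions.

The exact diagonalization covers storage and backward retrieval at $\gamma=0$. For the forward echo, and for $\gamma>0$, we have obtained bounds and asymptotic laws but no closed-form eigenmodes. Finding such modes remains open.

## Appendix A: Storage and retrieval operators

For $\gamma=0$ and $v(x,0)=0$, the solution of Eq. (3) is [8]

$$
v(x,\tau)=\sqrt A\int_0^\tau e^{-ic\xi/2}M(1+i\mu,1,icx\xi)\,u(0,\tau-\xi)\,d\xi,
$$

$$
u(x,\tau)=u(0,\tau)-Ax\int_0^\tau e^{-ic\xi/2}M(1+i\mu,2,icx\xi)\,u(0,\tau-\xi)\,d\xi .
$$

It can be checked using $[wM(\nu,2,w)]'=M(\nu,1,w)$ and $M'(\nu,1,w)=M(\nu,1,w)+(\nu-1)M(\nu,2,w)$. Equations (4) and (5) follow.

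Any two solutions satisfy

$$
\partial_x(\bar u_1u_2)+\partial_\tau(\bar v_1v_2)=0. \tag{A1}
$$

In particular, $\|Kf\|^2+\|Rf\|^2=\|f\|^2$.

Backward retrieval of a coherence $v_0$ obeys

$$
\partial_xu=\sqrt A\,v,\qquad \partial_\tau v=-ic(x-\tfrac12)v+\sqrt A\,u,\qquad u(1,\tau)=0.
$$

We use the time-reversal argument of Ref. [19]. The pair $(-u(x,1-\tau),\,v(x,1-\tau))$ solves the storage equations. Integrate Eq. (A1) over the unit square for this pair and a storage solution with arbitrary input $f$. The result is

$$
-\langle u(0,\cdot),f\rangle=\langle v_0,e^{icx/2}Kf\rangle .
$$

The backward output is therefore $-K^\dagger e^{-icx/2}v_0$.

Reflection $x\to1-x$ combined with complex conjugation turns forward retrieval into backward retrieval. Since $k$ is symmetric, the forward output is $-Ke^{icx/2}Jv_0$. Inserting $v_0=e^{icx/2}Kf$ gives Eq. (9) for $\gamma=0$.

Finally, multiplying a lossless solution by $e^{-\gamma T\tau}$ gives a solution with decoherence. This supplies one factor $W$ for each window.

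## Appendix B: Diagonalization of the storage process

The operator $\mathcal L$ is the Legendre operator plus a bounded potential, so its spectrum is discrete. At each endpoint the regular solution is unique up to a factor and does not vanish. Hence the eigenvalues are simple, and each $\psi_n$ is smooth on $[0,1]$ and nonzero at both ends. The zeros of $\psi_n$ and $\psi_{n+1}$ interlace.

### 1. Commutation with $K$

Let $\nu=1+i\mu$ and $\mathcal M=M(\nu,1,icxy)$. On functions of $xy$, the operator $D=x\partial_x$ equals $y\partial_y$. Kummer's equation reads $D^2\mathcal M=icxy(D+\nu)\mathcal M$.

Direct expansion gives $e^{icx/2}\mathcal Le^{-icx/2}=ic/2-\mathcal D_x$, where

$$
\mathcal D_x=\partial_xp\,\partial_x-icp\,\partial_x+ic\nu x=x^{-1}D^2-D(D+1)+icx(D+\nu)-icD .
$$

Therefore

$$
\mathcal D_x\mathcal M=\left[ic(x+y)(D+\nu)-D(D+1)-icD\right]\mathcal M .
$$

The right side is symmetric in $x$ and $y$, so $\mathcal L_xk=\mathcal L_yk$.

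Integration by parts produces no boundary terms, because $p(0)=p(1)=0$. Thus $\mathcal LK\psi_n=\chi_nK\psi_n$, and simplicity gives $K\psi_n=\sigma_n\psi_n$. Setting $x=0$ gives the formula for $\sigma_n$.

If $Kf=0$, the Taylor coefficients of $e^{icx/2}Kf$ show that every moment of $e^{-icy/2}f(y)$ vanishes, so $f=0$. Hence $\lambda_n>0$.

### 2. Commutation with $R$

Kummer's equation for $m$ becomes

$$
\xi m''+2m'+(c^2\xi/4+A)m=0,\qquad m(0)=1. \tag{B1}
$$

So $m$ is real, and $R$ is real and symmetric. Write $R=J(1-AV)$ with

$$
(Vf)(y)=\int_y^1m(y'-y)f(y')\,dy' .
$$

Let $\tilde{\mathcal L}=J\mathcal LJ=\mathcal L+A(1-2y)$. The relation $\mathcal LR=R\mathcal L$ is equivalent to

$$
\tilde{\mathcal L}V-V\mathcal L=1-2y. \tag{B2}
$$

With $\xi=y'-y$ we have $p(y')-p(y)=\xi(1-y-y')$ and $p'(y)+p'(y')=2(1-y-y')$. Equation (B1) then gives

$$
(\tilde{\mathcal L}_y-\mathcal L_{y'})\,m(y'-y)=(1-y-y')\left[\xi m''+2m'+(c^2\xi/4+A)m\right]=0 .
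$$

Only the boundary terms at $y'=y$ remain. For smooth $f$, they are $pf'-m'(0)pf+p'f$ in $\tilde{\mathcal L}Vf$, and $pf'-m'(0)pf$ in $V\mathcal Lf$. Their difference is $p'f=(1-2y)f$, which proves Eq. (B2).

Hence $R\psi_n=r_n\psi_n$. Equation (5) gives $(Rf)(0)=f(1)$, so $r_n=\psi_n(1)/\psi_n(0)$. Energy conservation gives $\lambda_n=1-r_n^2$, and in particular $0<|r_n|<1$.

### 3. Ordering of the efficiencies

Differentiating Eq. (5) gives

$$
(Rf)'=-R(f')-Af(1)\,m .
$$

Evaluating $R\psi_j=r_j\psi_j$ at $\tau=1$ gives $A\langle m,\psi_j\rangle=\lambda_j\psi_j(0)$. With $d_{jn}=\langle\psi_j,\psi_n'\rangle$, these two relations yield

$$
(r_j+r_n)\,d_{jn}=-\lambda_jr_n\psi_j(0)\psi_n(0)\ne0 .
$$

Subtracting the same relation with $j$ and $n$ exchanged,

$$
d_{jn}-d_{nj}=\psi_j(0)\psi_n(0)\,(1+r_jr_n)\,\frac{r_j-r_n}{r_j+r_n}. \tag{B3}
$$

For $j=n+1$, the left side is the integral of $w=\psi_{n+1}\psi_n'-\psi_n\psi_{n+1}'$. This Wronskian is positive on $(0,1)$ by the following classical argument.

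The function $pw$ vanishes at both ends, and $(pw)'=(\chi_{n+1}-\chi_n)\psi_n\psi_{n+1}$. Its interior critical points are therefore zeros of $\psi_n$ or $\psi_{n+1}$. By interlacing and the convention $\psi_j(0)>0$, we have $w>0$ at all these points. So $pw$ cannot have a nonpositive interior minimum, and $w>0$.

Equation (B3) now gives $r_{n+1}^2>r_n^2$. This completes the proof of Result 1.

## Appendix C: Bounds on the echo efficiencies

Suppose the gradient is never reversed. Laplace transformation of Eq. (3) in $\tau$ gives the transmission function

$$
\mathcal T(\kappa)=\exp\left[-A\int_0^1\frac{dx}{\kappa-ic(x-\frac12)}\right],\qquad \operatorname{Re}\kappa>0 .
$$

Here $-\ln|\mathcal T|$ equals $\pi\mu$ times the Poisson integral of the indicator function of $[-c/2,c/2]$. Thus $\mathcal T$ and $1/\mathcal T$ are bounded and analytic. On the imaginary axis, $|\mathcal T|^2$ equals $q$ inside this band and $1$ outside.

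Both functions therefore define bounded causal filters. Their restrictions to $[0,1]$ are $RJ$ and $(RJ)^{-1}$. Restricting an output to $[0,1]$ can only reduce its norm. The in-band energy of $f$ is $\langle f,Bf\rangle$, and $B$ commutes with $J$. Plancherel's theorem then gives

$$
R^2\le1-\theta B,\qquad R^{-2}\le1+(\theta/q)B .
$$

Now $R^2=1-\Lambda$, and inversion reverses operator inequalities. Hence

$$
\theta B\le\Lambda\le\theta B(q+\theta B)^{-1}. \tag{C1}
$$

The same bounds hold for $J\Lambda J$. The min-max principle gives Eq. (11) for the backward echo.

For the forward echo, Result 1 gives $K=U\Lambda^{1/2}=\Lambda^{1/2}U$. Here $U$ is the symmetric unitary operator with $U\psi_n=(\sigma_n/|\sigma_n|)\psi_n$. Thus

$$
KJK=U\,(\Lambda^{1/2}J\Lambda^{1/2})\,U, \tag{C2}
$$

and the $\eta_n^f$ are the eigenvalues of $\Lambda^{1/2}(J\Lambda J)\Lambda^{1/2}$.

For positive compact $X$ and $Y$, the operators $X^{1/2}YX^{1/2}$ and $Y^{1/2}XY^{1/2}$ have the same nonzero eigenvalues. These eigenvalues therefore increase with each of $X$ and $Y$. Applying Eq. (C1) to both factors proves Eq. (11) for the forward echo.

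Clearly $\|\Lambda^{1/2}J\Lambda^{1/2}\|\le\lambda_0$. Since $\lambda_0$ is simple, equality would require $J\psi_0=\pm\psi_0$. By Eq. (8) this would force $\lambda_0=0$, which is false. Together with $\ell_0<1$, this proves Eq. (12).

The middle factor in Eq. (C2) is real and symmetric. If $\varphi$ is one of its real eigenvectors, the input $f=U^\dagger\varphi$ produces an echo proportional to $U\varphi=\bar f$. This is the waveform property stated in Sec. II B.

## Appendix D: Modes at large time-bandwidth product

In this appendix $s=\chi/c-\mu$ lies in a bounded interval, and all estimates are uniform in $s$. The analysis of the differential equation also holds for $\mu=0$.

Put $s_L=s+\mu$, $s_R=s$, $\xi=cx$ and $w=\sqrt{cp}\,\psi$. The equation $\mathcal L\psi=\chi\psi$ becomes

$$
w''+Qw=0,\qquad Q=\frac14+\frac{s_L}\xi+\frac{s_R}{c-\xi}+\frac{c^2}{4\xi^2(c-\xi)^2}. \tag{D1}
$$

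Let $w_L$ correspond to the regular solution with $\psi(0)=1$.

### 1. The region $0<\xi\le\sqrt c$

Here $Q=\frac14+s_L/\xi+1/(4\xi^2)+\varepsilon(\xi)$, with $\varepsilon=O((1+\xi^{-1})/c)$. For $\varepsilon=0$ the regular solution is

$$
w_1=\sqrt\xi\,e^{-i\xi/2}M(\tfrac12+is_L,1,i\xi).
$$

The large-argument expansion of $M$ [20], together with $|\Gamma(\frac12+is)|^2=\pi/\cosh\pi s$, gives

$$
w_1=C(s_L)\cos\!\left[\frac\xi2+s_L\ln\xi-\frac\pi4-\delta(s_L)\right]+O(\xi^{-1}),\qquad C(s)^2=\frac2\pi\left(1+e^{-2\pi s}\right). \tag{D2}
$$

This expansion may be differentiated.

Let $b=\min(\sqrt\xi,1)$ and $l=1+|\ln b|$. Then $w_1=O(b)$, a second solution is $O(bl)$, and both have bounded derivatives for $\xi\ge1$. Moreover,

$$
\int_0^{\sqrt c}|\varepsilon|\,b^2l\,d\xi=O(c^{-1/2}).
$$

Variation of constants and Gronwall's inequality give $w_L-w_1=O(c^{-1/2}b)$. They also give $w_L'-w_1'=O(c^{-1/2})$ at $\xi=\sqrt c$.

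### 2. The region $\sqrt c\le\xi\le c/2$

Write $w_L=\rho_LQ^{-1/4}\cos\alpha_L$ and $w_L'=-\rho_LQ^{1/4}\sin\alpha_L$. The branch of $\alpha_L$ is fixed by assigning the value $(j-\frac12)\pi$ to the $j$th zero of $w_L$. Then

$$
\alpha_L'=\sqrt Q-\frac{Q'}{4Q}\sin2\alpha_L,\qquad(\ln\rho_L)'=\frac{Q'}{4Q}\cos2\alpha_L .
$$

In this region $\int|Q'|\,d\xi=O(c^{-1/2})$, and

$$
\sqrt Q=\frac12+\frac{s_L}\xi+\frac{s_R}{c-\xi}+O(\xi^{-2}).
$$

Integrating from $\sqrt c$ with the initial data (D2) gives, up to $O(c^{-1/2})$,

$$
\rho_L=\frac{C(s_L)}{\sqrt2},\qquad \alpha_L=\frac\xi2+s_L\ln\xi-s_R\ln\!\left(1-\frac\xi c\right)-\frac\pi4-\delta(s_L). \tag{D3}
$$

No multiple of $2\pi$ is missing from $\alpha_L$. For $s_L=0$ and $\varepsilon=0$ the solution is $\sqrt\xi\,J_0(\xi/2)$, whose zeros confirm the branch. The branch then persists by continuity as $s_L$ and $\varepsilon$ are switched on.

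### 3. Matching at the midpoint

The solution with $\psi(1)=1$ obeys the same formulas with $L\leftrightarrow R$ and $\xi\to c-\xi$. At the midpoint,

$$
\alpha_L+\alpha_R=\Omega(s)-\pi/2+O(c^{-1/2}).
$$

The two solutions join into an eigenfunction with $n$ zeros exactly when $\alpha_L+\alpha_R=n\pi$. This gives the first formula in Eq. (14). Sturm's oscillation theorem also gives

$$
\left|\#\{n:s_n<s\}-\Omega(s)/\pi\right|\le\tfrac12+O(c^{-1/2}). \tag{D4}
$$

At an eigenvalue the amplitudes match, so $|\psi_n(0)|\rho_L=|\psi_n(1)|\rho_R$. Hence

$$
r_n^2=\frac{1+e^{-2\pi(s_n+\mu)}}{1+e^{-2\pi s_n}}+O(c^{-1/2})=1-\theta F(s_n)+O(c^{-1/2}).
$$

By Eq. (8), this is the second formula in Eq. (14).

The $\lambda_n$ decrease with $n$, and by Eq. (D4) the $s_n$ become dense in every bounded interval. Therefore $\mathcal N_b$ lies between the counts (D4) taken at $s_b\pm O(c^{-1/2})$. Since $\Omega'=O(\ln c)$, Eq. (15) follows.

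The same two facts, together with $0<\lambda_n<\theta$, extend the approximation to all modes:

$$
\sup_n|\lambda_n-\theta F(s_n)|\to0. \tag{D5}
$$

## Appendix E: Capacity of the forward echo

Let $H=c^{-1}\mathcal L|_{A=0}$ be the scaled prolate operator. Define

$$
H_1=H-\mu(1-x)=\mathcal L/c-\mu,\qquad H_2=JH_1J=H-\mu x .
$$

By Eqs. (C2) and (D5), the numbers $\eta_n^f/\theta^2$ are, uniformly up to $o(1)$, the eigenvalues of

$$
Y=F(H_1)^{1/2}F(H_2)F(H_1)^{1/2}.
$$

We compare $Y$ with $G(H)$, where $G(s)=F(s)F(s-\mu)$. Fix $\epsilon>0$. Let $P_-$, $P$ and $P_+$ be the spectral projectors of $H$ on $s<-s_*$, $|s|\le s_*$ and $s>s_*$.

### 1. Outside the spectral window

The partial-fraction expansion of $F$, summed symmetrically, is

$$
F(s)=\frac12-\frac1{2\pi}\sum_{\omega\in\mathbb Z+1/2}\frac1{s-i\omega}.
$$

The resolvent identity and $\|H_j-H\|\le\mu$ then give

$$
\|[F(H_j)-F(H)]P_\pm\|\le\frac\mu{2\pi}\sum_\omega\frac1{|\omega|\sqrt{s_*^2+\omega^2}} .
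$$

The right side is independent of $c$ and tends to zero as $s_*\to\infty$. Thus $F(H_j)P_-$ is close in norm to $P_-$, and $F(H_j)P_+$ is close to zero.

The same is true for the square roots. Indeed, for $0\le X\le1$,

$$
\|(1-X^{1/2})P_-\|\le\|(1-X)P_-\|,\qquad\|X^{1/2}P_+\|^2\le\|XP_+\| .
$$

We can therefore fix $s_*$, independently of $c$, so that

$$
\|[Y-G(H)](1-P)\|\le\epsilon. \tag{E1}
$$

### 2. Inside the spectral window

Let $H\varphi=s\varphi$ with $\|\varphi\|=1$ and $|s|\le s_*$. This function is even or odd about $x=\frac12$, and Appendix D applies to it with $\mu=0$.

The function $w_L$ is bounded on $(0,c/2)$. By Eq. (D3), $\int w_L^2\,d\xi/\xi$ over this interval is at least a positive constant times $\ln c$. After normalization,

$$
\int_0^1p\varphi^2dx=O(1/\ln c). \tag{E2}
$$

Multiplying the eigenvalue equation by $p\varphi$ and integrating by parts gives

$$
\|p\varphi'\|^2=\int_0^1\left[p\left(\frac{c^2p}4+cs\right)+\frac12(pp')'\right]\varphi^2dx=O(c^2/\ln c).
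$$

Consequently both $p\varphi$ and $[H,x]\varphi=-(2p\varphi'+p'\varphi)/c$ have norm $O((\ln c)^{-1/2})$.

It follows that, with errors of this size:

- $x\varphi$ is a joint eigenvector of $(H_1,H_2)$ with eigenvalues $(s,\,s-\mu)$;
- $(1-x)\varphi$ is a joint eigenvector with eigenvalues $(s-\mu,\,s)$.

The functions $F$ and $F^{1/2}$ are Lipschitz. By the spectral theorem, $Y$ multiplies each of these two vectors by $G(s)$, up to an error of the same order. Adding them gives

$$
\|[Y-G(H)]\varphi\|^2=O(1/\ln c).
$$

By Eq. (D4), $P$ has rank $O(\ln c)$. The Hilbert–Schmidt norm of $[Y-G(H)]P$ is therefore bounded as $c\to\infty$.

### 3. Counting

Combining this bound with Eq. (E1), $Y-G(H)$ is the sum of an operator of norm at most $2\epsilon$ and an operator whose rank is bounded independently of $c$.

By Weyl's inequalities, for large $c$ the number $\mathcal N_f$ lies between the numbers of eigenvalues of $G(H)$ above $\eta/\theta^2\pm3\epsilon$, up to $O(1)$. The function $G$ is strictly decreasing. By Eq. (D4) with $\mu=0$, the number of eigenvalues of $G(H)$ above $G(s)$ is

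$$
c/2\pi+(2s/\pi)\ln c+O(1).
$$

Letting $c\to\infty$ and then $\epsilon\to0$ proves Result 4. Solving the quadratic equation $(1+e^{2\pi s_f})(1+qe^{2\pi s_f})=\theta^2/\eta$ gives Eq. (17).

## Appendix F: Capacity with decoherence

For all $\xi>0$, the expansion of $M$ [20] gives

$$
M(1+i\mu,1,i\xi)=\frac{e^{-\pi\mu/2}}{\Gamma(1+i\mu)}\,e^{i\xi}\xi^{i\mu}+O\!\left(\frac1{1+\xi}\right).
$$

The prefactor has squared modulus $\theta/(2\pi\mu)$.

Let $X$ be multiplication by $x^{i\mu}$. Let $Z$ be the finite Fourier transform with kernel $\sqrt{c/2\pi}\,e^{ic(x-1/2)(y-1/2)}$. Since

$$
c\int_0^1\!\!\int_0^1\frac{dx\,dy}{(1+cxy)^2}=\ln(1+c),
$$

the operator $K$ equals $\sqrt\theta\,XZX$, up to a constant phase and a Hilbert–Schmidt error $O(\sqrt{\ln c})$.

Now use $JZ=Z^\dagger$ and $XJX=p^{i\mu}J$. Up to unitary outer factors and an error of the same order, both operators in Eq. (9) take the form $\theta\,w\,\mathcal C\,w$. Here $w$ is $e^{-\gamma Ty}$ on $[0,1]$ and zero elsewhere. The operator $\mathcal C$ is convolution on $L^2(\mathbb R)$ with $c\,h(cy)$, where

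$$
h(\xi)=\frac1{2\pi}\int_0^1b(x)\,e^{i(x-1/2)\xi}dx .
$$

The symbol is $b=1$ for the backward echo and $b=p^{i\mu}$ for the forward echo. In both cases $|b|=1$, so $\mathcal C^\dagger\mathcal C=\mathcal C\mathcal C^\dagger$ is the projector on the band $[-c/2,c/2]$.

We finish with a trace argument of Kac–Murdock–Szegő type [21]. In the Hilbert–Schmidt norm, $\|w\mathcal C\|_2=O(\sqrt c)$. By dominated convergence,

$$
\|[\mathcal C,w]\|_2^2=c\int|h(\xi)|^2\,\|w(\cdot+\xi/c)-w\|^2\,d\xi=o(c).
$$

Each exchange of $w$ with $\mathcal C$ or $\mathcal C^\dagger$ in $\operatorname{Tr}(w\mathcal C^\dagger w^2\mathcal Cw)^j$ therefore changes the trace by $o(c)$. The earlier approximation of $K$ changes it by $O(\sqrt{c\ln c})$. For every integer $j\ge1$ we obtain

$$
\sum_n(\eta_n^{b,f})^j=\frac c{2\pi}\int_0^1\left(\theta^2e^{-4\gamma Ty}\right)^jdy+o(c).
$$

The efficiencies lie in $[0,1]$, so these moments determine their limiting distribution away from zero. That distribution has no atoms when $\gamma T>0$. This proves Result 5.
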